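\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\li}{\operatorname{li}}

\begin{document}

\title{Ties and thin sets in prime number races}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lichtman, Martin and Pomerance proved, under the Riemann hypothesis (RH) and the linear independence hypothesis (LI), that the primes $p$ with $\pi(p)>\li(p)$ have the same logarithmic density as the real numbers with this property. We improve this in two directions. First, we compare the primes with the reals using no independence hypothesis. RH and the pair correlation conjecture suffice, and an upper bound of the expected order for the variance of primes in short intervals gives the comparison even in natural density. Second, under RH and LI, we replace the primes by any regularly distributed set, which may have as few as $(\log x)^{4+\epsilon}$ elements up to $x$.
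\end{abstract}

\maketitle

\section{Introduction}

Littlewood showed in 1914 that the set
\[
\Pi:=\{x\ge2\colon \pi(x)>\li(x)\}
\]
is unbounded. Eighty years later, Rubinstein and Sarnak~\cite{RS} measured it. They assumed RH together with LI, the hypothesis that the positive ordinates of the zeros of $\zeta(s)$ satisfy no rational linear relation, and found that the logarithmic density
\[
\delta(\Pi):=\lim_{x\to\infty}\frac1{\log x}\int_{\Pi\cap[2,x]}\frac{dy}y
\]
exists and equals a constant $\Delta\approx2.6\times10^{-7}$. Lichtman, Martin and Pomerance~\cite{LMP} asked what happens when the race is observed only at the primes. Under the same two hypotheses they proved that
\[
\delta^*(\Pi):=\lim_{x\to\infty}\frac1{\log x}\sum_{p\le x,\ p\in\Pi}\frac{\log p}p=\delta(\Pi).
\]

Their proof uses LI to show that the race is rarely close to a tie. Martin and Ng~\cite{MN}, Devin~\cite{D1,D2} and Bailleul~\cite{B} have obtained such statements from weaker conditions, and Devin~\cite{D2} combined hers with the method of~\cite{LMP}. These conditions still require some finite set of ordinates to be independent of all the others.

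Our first aim is to do without independence. We show that near-ties are rare as soon as the variance of the primes in short intervals is not too large. Hence RH and Montgomery's pair correlation conjecture imply that the two averages displayed above differ by $o(1)$. From an upper bound for the variance, and nothing else, we obtain the stronger statement
\[
\frac{\#\{p\le x\colon p\in\Pi\}}{\pi(x)}-\frac{|\Pi\cap[2,x]|}{x}\longrightarrow0,
\]
where $|\cdot|$ is Lebesgue measure (see Theorem~\ref{thm:noLI}). To our knowledge this was not known even under RH and LI. The method also bears on a question of Pomerance about ties between residue classes (see Theorem~\ref{thm:ties}).

Our second aim is to keep the hypotheses of~\cite{LMP} and observe the race far less often. The argument there needs an observation in most intervals on which the normalized error term is trivially almost constant, and so it cannot treat sets with fewer than $\sqrt x$ elements up to $x$. We show that $\Pi$ has density $\Delta$ relative to every regularly distributed set, including sets of primes with only $(\log x)^{4+\epsilon}$ elements up to $x$ (see Theorem~\ref{thm:thin}). This contains the main theorem of~\cite{LMP}.

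Three ideas are borrowed. Goldston and Y\i ld\i r\i m~\cite{GY}, following earlier work of Goldston, detected fluctuations of the primes by correlating them with a truncated Ramanujan expansion. We need that correlation on an arbitrary union of very short intervals. To get it we arrange the variables of a bilinear sum into lattice vectors with small determinant and count closed walks, a device taken from OpenAI's work on prime predecessors~\cite{OAI}. For thin sets we use Kolmogorov's chaining argument.

One would most like to have $\delta^*(\Pi)=\delta(\Pi)$ under RH alone. We do not prove this, nor do we prove that $\delta(\Pi)$ exists without an independence hypothesis. A proof of RH has recently been announced (see the introduction of~\cite{P}); we do not rely on it, and we state RH wherever it is used.

\section{Two key results}

\subsection{Near-ties}
Fix $q\ge1$ and a nonzero function $\xi\colon\Z\to\R$ of period $q$, supported on the integers coprime to $q$. With $c$ running over the classes modulo $q$ for which $\xi(c)\ne0$, put
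\[
P_c(x)=\pi(x;q,c)-\frac{\li(x)}{\varphi(q)},\qquad D(x)=\sum_c\xi(c)P_c(x).
\]
Both $\pi(x)-\li(x)$ and $\pi(x;q,a)-\pi(x;q,b)$ are of this form. Define
\begin{align*}
m_X(K)&=\frac1X\big|\{x\in[X,2X]\colon|D(x)|\le K\}\big|,\\
V(X,h)&=\frac{\log X}{hX}\sum_c\int_X^{2X}\big(P_c(x+h)-P_c(x)\big)^2dx.
\end{align*}
Our first key result is unconditional. It says that, unless the variance is large, a race that is often very close must also often be only moderately close.

\begin{theorem}\label{thm:key1}
There is a constant $C$, depending only on $q$ and $\xi$, such that for each fixed $\alpha>0$ we have
\[
m_X(h^{1/4})\le C\,V(X,h)^{1/2}\Big(m_X(h^{41})-m_X(h^{1/4})+\frac1h\Big)^{1/4}+o(1)
\]
as $X\to\infty$, uniformly for $X^\alpha\le h\le X^{10^{-6}}$.
\end{theorem}

In this range, $\log y=\log x+O(h/X)$ for $y\in(x,x+h]$. Also, that interval contains a proper prime power only for a set of $x\in[X,2X]$ of measure $O(h\sqrt X)$. Therefore
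\begin{equation}\label{eq:Vpsi}
V(X,h)\ll1+\frac1{hX\log X}\sum_c\int_X^{2X}\Big(\psi(x+h;q,c)-\psi(x;q,c)-\frac h{\varphi(q)}\Big)^2dx.
\end{equation}

We consider two hypotheses that control the right side when $q=1$. The first is Montgomery's pair correlation conjecture (PC): for fixed $\beta>0$, the number of pairs of ordinates in $(0,T]$ with $0<\gamma-\gamma'\le2\pi\beta/\log T$ is asymptotic to $\frac{T\log T}{2\pi}\int_0^\beta\big(1-(\frac{\sin\pi u}{\pi u})^2\big)du$. By work of Gallagher, Mueller and Goldston (see~\cite[Section~1.2]{CCCM}), PC is equivalent under RH to
\begin{equation}\label{eq:PC}
S(\beta,T):=\int_1^{T^\beta}\Big(\psi\Big(x+\frac xT\Big)-\psi(x)-\frac xT\Big)^2\frac{dx}{x^2}\sim\Big(\beta-\frac12\Big)\frac{\log^2T}T
\end{equation}
for every fixed $\beta>1$. The second is the variance bound (VB): there is a constant $C_0$ such that, for every sufficiently small fixed $\alpha>0$ and all large $X$,
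\[
\int_X^{2X}\big(\psi(x+h)-\psi(x)-h\big)^2dx\le C_0\,hX\log X\qquad(h=X^\alpha).
\]
Goldston and Montgomery~\cite{GM} showed that RH and the strong form of PC give the asymptotic value $hX\log(X/h)$ for this integral.

\begin{theorem}\label{thm:noLI}
Let $K(x)=x^{o(1)}$ be increasing, and let $\mathcal T=\{x\ge2\colon|\pi(x)-\li(x)|\le K(x)\}$.
\begin{enumerate}
\item[(a)] Assume RH and PC. Then $\mathcal T$ has logarithmic density $0$, and
\[
\sum_{p\le x,\ p\in\Pi}\frac{\log p}p=\int_{\Pi\cap[2,x]}\frac{dy}y+o(\log x).
\]
In particular, if one of $\delta^*(\Pi)$ and $\delta(\Pi)$ exists, then both exist and they are equal.
\item[(b)] Assume VB. Then $\mathcal T$ has natural density $0$, the function $\pi-\li$ has $o(\pi(x))$ sign changes in $[2,x]$, and
\[
\frac{\#\{p\le x\colon p\in\Pi\}}{\pi(x)}=\frac{|\Pi\cap[2,x]|}x+o(1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:noLI} via Theorem~\ref{thm:key1}]
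Take $D=\pi-\li$. Fix a large integer $J$ and put $\alpha_j=1000^{-j}$. For $J<j\le2J$, let $h_j$ be any number in $[X^{\alpha_j},X^{4\alpha_j}]$. The intervals $(h_j^{1/4},h_j^{41}]$ are disjoint, so the differences $m_X(h_j^{41})-m_X(h_j^{1/4})$ have sum at most $1$. Averaging Theorem~\ref{thm:key1} over $j$ and using H\"older's inequality, we get
\begin{equation}\label{eq:iterate}
m_X(X^{\alpha_{2J}/4})\ll J^{-1/4}\bigg(\frac1J\sum_{J<j\le2J}V(X,h_j)\bigg)^{1/2}+o(1),
\end{equation}
with an implied constant independent of $J$. For large $X$ the left side is at least
\[
\rho(X):=m_X\big(K(2X)+\log X+2\big).
\]
Under VB, take $h_j=X^{\alpha_j}$ and use~\eqref{eq:Vpsi}. Since $J$ is arbitrary, we find that
\begin{equation}\label{eq:rhoVB}
\rho(X)=o(1).
\end{equation}

Under RH and PC, we instead average~\eqref{eq:iterate} over $\log X\in[Y,2Y]$ and over $\log h_j\in[2\alpha_jY,4\alpha_jY]$. If $x\in[X,2X]$ and $T=x/h_j$, then $Y/2\le\log T\le2Y$ and $T^{1+\alpha_j}\le x\le T^{1+8\alpha_j}$. By~\eqref{eq:Vpsi} and~\eqref{eq:PC}, the average of $V(X,h_j)$ is therefore
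\[
\ll1+\frac1{\alpha_jY^3}\int_{e^{Y/2}}^{e^{2Y}}\big(S(1+8\alpha_j,T)-S(1+\alpha_j,T)\big)\,dT\ll1
\]
once $Y$ is large in terms of $J$. Thus $\int_Y^{2Y}\rho(e^t)\,dt\ll J^{-1/4}Y$ for large $Y$, and so
\begin{equation}\label{eq:rhoPC}
\int_1^Y\rho(e^t)\,dt=o(Y).
\end{equation}
The assertions about $\mathcal T$ follow from~\eqref{eq:rhoVB} and~\eqref{eq:rhoPC}.

Call a prime $p$ a \emph{crossing} if $0<D(p)\le1$. If $X<p<p'\le p+\log X$ are crossings, then $\pi(p')-\pi(p)<1+\li(p')-\li(p)\le2$. So the intervals $[p,p+\log X]$, taken over the crossings $p\in(X,2X]$, cover no point more than twice. On these intervals $|D|\le\log X+2$, and hence
\begin{equation}\label{eq:cross}
\#\{\text{crossings in }(X,2X]\}\le\frac{2X\rho(X)}{\log X}+2.
\end{equation}
The function $D^+=\max(D,0)$ jumps by $\min(1,D^+(p))$ at each prime $p$. Between primes it has derivative $-\mathbf 1_\Pi(y)/\log y$ almost everywhere. Since $D(2)<0$, for any continuous $f$ we have
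\begin{equation}\label{eq:identity}
\sum_{\substack{p\le x\\p\in\Pi}}f(p)-\int_{\Pi\cap[2,x]}\frac{f(y)\,dy}{\log y}=\int_2^xf\,dD^++\sum_{\substack{p\le x\\p\text{ a crossing}}}\big(1-D(p)\big)f(p).
\end{equation}

For (a), take $f(y)=(\log y)/y$. The integral on the right is $O(1)$, by partial integration and the bound $D(y)\ll y/\log^3y$. The last sum is $o(\log x)$ by~\eqref{eq:rhoPC} and~\eqref{eq:cross}.

For (b), estimates~\eqref{eq:rhoVB} and~\eqref{eq:cross} show that there are $o(\pi(x))$ crossings up to $x$. Every upward sign change occurs at a crossing, which bounds the number of sign changes. Finally take $f=1$ in~\eqref{eq:identity}. The right side is $o(\pi(x))$, and the integral on the left is $|\Pi\cap[2,x]|/\log x+o(\pi(x))$.
\end{proof}

\subsection{Thin sets}
Let $\A\subset[2,\infty)$ have finitely many elements in each bounded interval, and give each $a\in\A$ a weight $w(a)>0$. We call $\A$ \emph{regular} if
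\begin{enumerate}
\item[(i)] for each fixed $c>1$, the total weight in $(x,cx]$ tends to $\log c$ as $x\to\infty$;
\item[(ii)] there is a constant $B$ such that, for each fixed $\epsilon>0$ and all large $x$, the total weight in $(x,x+\epsilon x/\log^3x]$ is at most $B\epsilon/\log^3x$.
\end{enumerate}
The density of a set $\mathcal M$ relative to $\A$ is
\[
\delta_\A(\mathcal M):=\lim_{x\to\infty}\frac1{\log x}\sum_{a\le x,\ a\in\A\cap\mathcal M}w(a).
\]

By the Brun--Titchmarsh inequality, every set of primes of relative natural density $d>0$ is regular, with $w(p)=(\log p)/(dp)$. For the set of all primes we recover $\delta_\A=\delta^*$. The $k$th powers are regular with $w(n^k)=k/n$, and so are the $k$th powers of primes with $w(p^k)=k(\log p)/p$.

For a very thin example, fix $0<\beta<\frac14$ and let $a_n$ be the least prime exceeding $\exp(n^\beta)$. The classical error term in the prime number theorem gives $\log a_n=n^\beta+O(n^{-2})$. Since $n^{\beta-1}=o(n^{-3\beta})$, the primes $a_n$ with $n$ large form a regular set, with $w(a_n)=\beta n^{\beta-1}$. There are only about $(\log x)^{1/\beta}$ of them up to $x$.

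\begin{theorem}\label{thm:key2}
Let $g\colon[0,\infty)\to\R$ be a locally bounded Borel function such that
\begin{enumerate}
\item[(a)] $\int_0^Y|g(t+u)-g(t)|^2dt\ll Yu\log(2/u)$ for $Y\ge1$ and $0<u\le\frac12$;
\item[(b)] $g(t+u)-g(t)\to0$ as $t\to\infty$, uniformly for $0\le u\le e^{-t}$.
\end{enumerate}
Then for every regular set $\A$ and every bounded Lipschitz function $\Phi$,
\[
\sum_{a\le x,\ a\in\A}w(a)\Phi(g(\log a))=\int_0^{\log x}\Phi(g(t))\,dt+o(\log x).
\]
\end{theorem}

We show in Section~\ref{sec:chain} that the scale in (ii) is best possible for this theorem. Recall from~\cite{RS} that under RH the function $E_\pi(x)=(\pi(x)-\li(x))(\log x)/\sqrt x$ has a limiting logarithmic distribution $\mu_\pi$, and that $\mu_\pi$ has no atoms if LI also holds.

\begin{theorem}\label{thm:thin}
Assume RH, and let $\A$ be regular. Then the values $E_\pi(a)$ for $a\in\A$, counted with the weights $w(a)$, have limiting distribution $\mu_\pi$. In particular $\delta_\A(\Pi)=\delta(\Pi)$ if $\mu_\pi(\{0\})=0$, and $\delta_\A(\Pi)=\Delta$ under LI.
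\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:thin} via Theorem~\ref{thm:key2}]
Let $g(t)=e^{-t/2}(\psi(e^t)-e^t)$. Condition (b) is clear, since $e^{t+u}-e^t\le2$ there. For (a), write
\[
g(t+u)-g(t)=e^{-(t+u)/2}\big(\psi(e^{t+u})-\psi(e^t)-(e^u-1)e^t\big)+(e^{-u/2}-1)g(t).
\]
The first term is handled by a theorem of Goldston and Montgomery~\cite[Theorem~1]{GM}: under RH,
\begin{equation}\label{eq:GM}
\int_1^X\big(\psi(x+\eta x)-\psi(x)-\eta x\big)^2\frac{dx}{x^2}\ll\eta\log X\log(2/\eta)\qquad(0<\eta\le1,\ X\ge2).
\end{equation}
For the second we use Cram\'er's bound $\int_0^Yg(t)^2dt\ll Y$, also under RH~\cite[Theorem~13.5]{MV}. So Theorem~\ref{thm:key2} applies. RH also gives $E_\pi(e^t)=g(t)-1+O(1/t)$, by~\cite[Theorem~13.2]{MV}, and the first assertion follows. If $\mu_\pi(\{0\})=0$, we may approximate the indicator function of $(0,\infty)$ from above and below by Lipschitz functions, which gives the rest.
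\end{proof}

\section{Proof of Theorem~\ref{thm:key1}}

In this section and the next, $X$ is large and implied constants may depend on $q$ and $\xi$. An estimate containing $X^\epsilon$ is asserted for every $\epsilon>0$, with a constant depending on $\epsilon$.

Put $\kappa_p(n)=-1$ if $p\mid n$, and $\kappa_p(n)=1/(p-1)$ otherwise. For squarefree $r$ put $\kappa_r=\prod_{p\mid r}\kappa_p$. Thus $\kappa_p$ has mean value $0$, and
\begin{equation}\label{eq:kappa}
|\kappa_p(n)|\le1,\qquad|\kappa_p(n)|\le\mathbf 1_{p\mid n}+\frac1{p-1}.
\end{equation}
Let $Q=X^{1/500}$ and define
\[
\lambda(n)=\sum_r\kappa_r(n),\qquad\ell=\sum_r\frac1{\varphi(r)}\asymp\log X,
\]
where $r$ runs over the squarefree integers in $(Q,Q^2]$ coprime to $q$. Then $\lambda(p)=\ell$ for primes $p>Q^2$. The $\kappa_r$ are orthogonal, so $\lambda^2$ has mean value $\ell$. Since $\kappa_p(n)=(1-p\mathbf 1_{p\mid n})/(p-1)$, we can also write $\lambda(n)=\sum_{d\mid n,\,d\le Q^2}\lambda_d$ with $\lambda_d\ll X^\epsilon$. In particular $\lambda(n)\ll X^\epsilon$ for $1\le n\le X^2$.

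\begin{lemma}\label{lem:fourier}
Let $u(n)=\sum_{r\le\sqrt X}\sum_{b\bmod r}u_{r,b}\mathbf 1_{n\equiv b\,(r)}$, where $\sum_b|u_{r,b}|\ll X^\epsilon$ for each $r$. Let $\langle u\rangle$ be the mean value of $u$. For every integer $H\ge1$,
\[
\sum_{1\le y\le4X}\bigg|\sum_{j=1}^Hu(y+j)-H\langle u\rangle\bigg|^2\ll X^{1+\epsilon}H.
\]
\end{lemma}

\begin{proof}
Expand $u$ in additive characters. The coefficient at a reduced fraction $a/s$ is $\ll X^\epsilon/s$, and it vanishes for $s>\sqrt X$. These fractions are $1/X$-spaced, so the large sieve bounds the left side by
\[
\ll X^{1+\epsilon}\sum_{2\le s\le\sqrt X}\frac1{s^2}\sum_{a=1}^{s-1}\min\big(H,\|a/s\|^{-1}\big)^2.
\]
The inner sum is $O(Hs)$.
\end{proof}

We shall correlate the increments of $D$ with
\[
G(x)=\sum_{x<n\le x+h}\xi(n)\lambda(n).
\]

\begin{lemma}\label{lem:fourth}
If $X^\alpha\le h\le X^{10^{-6}}$ and $X$ is large in terms of $\alpha$, then $\int_X^{2X}G(x)^4dx\ll Xh^2\log^2X$, with a constant independent of $\alpha$.
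\end{lemma}

\begin{proof}
Replacing $x$ and $h$ by their integer parts changes $G$ by $O(X^\epsilon)$, so we may sum over integers $x$ and take $h$ to be an integer. Expand $G(x)^4$ as a sum over shifts $k_1,\dots,k_4\in[1,h]$. The terms in which every shift equals another one contribute
\[
\ll\sum_x\bigg(\sum_{k=1}^h\lambda(x+k)^2\bigg)^2\ll Xh^2\ell^2+X^{1+\epsilon}h,
\]
by Lemma~\ref{lem:fourier} with $u=\lambda^2$.

In any other term, by symmetry, $E=(k_2-k_1)(k_3-k_1)(k_4-k_1)\ne0$. Expand the four factors $\lambda$ using moduli $r_1,\dots,r_4$, with least common multiple $R$. The mean value of $\prod_i\xi(x+k_i)\kappa_{r_i}(x+k_i)$ is $O(1)$ times a product of local mean values over the primes $p\mid R$. By~\eqref{eq:kappa}, each of these is $O(1/p)$. If $p\mid r_1$ and $p\nmid E$, the local mean value is $O(1/p^2)$: it vanishes unless $p$ divides some other $r_i$, and then $x+k_1$ and $x+k_i$ cannot both be divisible by $p$. The mean value is thus $\ll X^\epsilon h^3/(RQ)$.

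Each $R$ arises from $O(X^\epsilon)$ choices of the moduli. There are at most $Q^8$ choices in all, and each period is $O(Q^8)$. Hence these terms contribute $\ll h^4(X^{1+\epsilon}h^3/Q+Q^{16})\ll X$ in total.
\end{proof}

From now on, $H$ is an integer with $1\le H\le Q^{1/60}$. The following bilinear estimate is proved in the next section.

\begin{proposition}\label{prop:bilinear}
Let $0<|k|\le H$, let $X^{1/5}\le M\le N$ with $MN\asymp X$, and let $|\alpha_m|,|\beta_n|\le1$. Put
\[
u(l)=\lambda(l+k)\sum_{\substack{mn=l\\M<m\le2M,\ N<n\le2N}}\alpha_m\beta_n.
\]
Then $\sum_{y\in\Z}\big|\sum_{j=1}^Hu(y+j)\big|^2\ll X^{1+\epsilon}H^{9/5}$.
\end{proposition}

Call $\theta\colon\Z\to\C$ \emph{slowly varying} if it is supported on $[X,3X]$ and satisfies $\theta(n)\ll1$ and $\sum_n|\theta(n+1)-\theta(n)|\ll X/H^2$. Suppose that $u(n)\ll X^\epsilon$ on $[X,4X]$. Averaging over shifts by $1,\dots,H$ and applying the Cauchy--Schwarz inequality gives
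\begin{equation}\label{eq:smooth}
\sum_nu(n)\theta(n)\ll\frac{\sqrt X}H\bigg(\sum_{X\le y\le3X}\bigg|\sum_{j=1}^Hu(y+j)\bigg|^2\bigg)^{1/2}+\frac{X^{1+\epsilon}}H.
\end{equation}

\begin{lemma}\label{lem:primes}
If $\theta$ is slowly varying, $\chi$ is a character modulo $q$, and $0<|k|\le H$, then
\[
\sum_n\chi(n)\lambda(n)\theta(n)\ll X^{1+\epsilon}H^{-1/2},\qquad\sum_p\chi(p)\lambda(p+k)\theta(p)\ll X^{1+\epsilon}H^{-1/10}.
\]
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{eq:smooth} and Lemma~\ref{lem:fourier}, because $\langle\chi\lambda\rangle=0$.

For the second, note that a factor $(\log n/\log X)^{\pm1}$ can be absorbed into $\theta$, and that proper prime powers are negligible. So it suffices to bound $\sum_n\Lambda(n)\chi(n)\lambda(n+k)\theta(n)$. With $U=X^{1/5}$, Vaughan's identity states that for $n>U$,
\[
\Lambda=\mu_{\le U}*\log-\mu_{\le U}*\Lambda_{\le U}*1+\mu_{>U}*(\Lambda_{>U}*1).
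\]
After a dyadic decomposition, the last term contributes $O(X^{1+\epsilon}H^{-1/10})$, by~\eqref{eq:smooth} and Proposition~\ref{prop:bilinear}.

On writing $\log(n/d)=\log n-\log d$, the first two terms lead to sums~\eqref{eq:smooth} with
\[
u(n)=\chi(n)\lambda(n+k)\sum_{d\mid n,\ d\le U^2}a_d,\qquad a_d\ll\log X.
\]
Lemma~\ref{lem:fourier} applies to $u$, since $qQ^2U^2\le\sqrt X$. The mean value of $\chi(n)\mathbf 1_{d\mid n}\kappa_r(n+k)$ vanishes unless $r\mid d$, and then its size is at most $|\kappa_r(k)|/d\le|k|/(d\varphi(r))$. Hence $\langle u\rangle\ll X^\epsilon H/Q$, and these sums are $O(X^{1+\epsilon}H^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key1}]
Let $H=\lceil h^{20}\rceil$, which is at most $Q^{1/60}$. Write $V=V(X,h)$ and
\[
\eta=m_X(h^{41})-m_X(h^{1/4})+1/h.
\]
Divide $[X,2X]$ into intervals with lengths between $H^2$ and $2H^2$. Let $\mathcal B$ be the union of those containing a point where $|D|\le h^{1/4}$, so that $|\mathcal B|\ge Xm_X(h^{1/4})$. We estimate in two ways the integral
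\[
\mathcal I=\int_{\mathcal B}\big(D(x+h)-D(x)\big)G(x)\,dx.
\]

For $x\in\mathcal B$, both $|D(x)|$ and $|D(x+h)|$ are at most $h^{1/4}+O(H^2)\le h^{41}$. So both are at most $h^{1/4}$, except on a subset of $\mathcal B$ of measure at most $2\eta X$. H\"older's inequality and Lemma~\ref{lem:fourth} give
\begin{equation}\label{eq:upper}
\mathcal I\ll X(h\log X)^{1/2}\bigg(h^{1/4}+\Big(\frac{Vh}{\log X}\Big)^{1/2}\eta^{1/4}\bigg)=Xh\big(V^{1/2}\eta^{1/4}+o(1)\big).
\end{equation}

On the other hand, $D(x+h)-D(x)$ equals $\sum_{x<p\le x+h}\xi(p)$ minus a constant multiple of $\li(x+h)-\li(x)$. The second part contributes to $\mathcal I$ a constant multiple of
\[
h^2\sum_n\xi(n)\lambda(n)\theta(n),\qquad\theta(n)=\frac1{h^2}\int_{n-h}^n\mathbf 1_{\mathcal B}(x)\big(\li(x+h)-\li(x)\big)\,dx.
\]
The first part contributes
\[
h\sum_{|k|<h}\sum_p\xi(p)\xi(p+k)\lambda(p+k)\theta_k(p),\qquad\theta_k(n)=\frac1h\big|\{x\in\mathcal B\colon n,\,n+k\in(x,x+h]\}\big|.
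\]
The function $\mathbf 1_{\mathcal B}$ has total variation $O(X/H^2)$, and averaging translates does not increase total variation. So $\theta$ and every $\theta_k$ are slowly varying. Moreover $\xi(n)$ and $\xi(n)\xi(n+k)$ are linear combinations of characters modulo $q$ with bounded coefficients. By Lemma~\ref{lem:primes}, everything except the term $k=0$ is $O(h^2X^{1+\epsilon}H^{-1/10})=o(Xh)$.

Since $\lambda(p)=\ell$, the term $k=0$ equals
\[
\ell\sum_c\xi(c)^2\int_{\mathcal B}\Big(\frac{\li(x+h)-\li(x)}{\varphi(q)}+P_c(x+h)-P_c(x)\Big)dx\ge c_1h|\mathcal B|-O\big(X(Vh\log X)^{1/2}\big),
\]
where $c_1>0$ depends only on $q$ and $\xi$. As $((\log X)/h)^{1/2}\le h^{-1/4}\le\eta^{1/4}$, we conclude that
\[
\mathcal I\ge Xh\big(c_1m_X(h^{1/4})-O(V^{1/2}\eta^{1/4})-o(1)\big).
\]
Comparison with~\eqref{eq:upper} proves the theorem.
\end{proof}

\section{Proof of Proposition~\ref{prop:bilinear}}

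We need the distribution modulo $R$ of the integer solutions of $ad-bc=1$, with $a$ fixed.

\begin{lemma}\label{lem:weil}
Let $R$ be squarefree and $a\ge1$, and let $a_1$ be the largest divisor of $a$ composed of primes dividing $R$. Let $\Psi$ be a function on
\[
\Omega=\{(b,c,d)\in(\Z/R\Z)^3\colon ad-bc=1\}
\]
with $|\Psi|\le1$ and with average $\langle\Psi\rangle$. If $I$ and $J$ are intervals with $|I|\le a\le|J|$, then
\[
\sum_{\substack{b\in I,\ c\in J,\ d\in\Z\\ad-bc=1}}\Psi(b,c,d)\ll|J|\,|\langle\Psi\rangle|+\frac{|J|}aR^2(aa_1)^{1/2}(aR)^\epsilon.
\]
\end{lemma}

\begin{proof}
Let $\Theta(b,c)=\Psi(b,c,(1+bc)/a)$ if $a\mid1+bc$, and $\Theta(b,c)=0$ otherwise. This has period $aR$ in each variable. Put
\[
\widehat\Theta(u,v)=\sum_{b,c\bmod aR}\Theta(b,c)e^{2\pi i(ub+vc)/(aR)}.
\]
There are $R^2\varphi(a)$ pairs $(b,c)$ modulo $aR$ with $a\mid1+bc$. We claim that every point $(b_0,c_0,d_0)\in\Omega$ arises from equally many of them. It is enough to check this at a prime $p\mid R$, say with $p^e\,\|\,a$. The case $e=0$ is clear. If $e\ge1$, then $c_0$ is a unit modulo $p$, and each of its $p^e$ lifts $c$ modulo $p^{e+1}$ determines $b$ through $bc\equiv ad_0-1\pmod{p^{e+1}}$; this $b$ reduces to $b_0$. Hence $\widehat\Theta(0,0)=R^2\varphi(a)\langle\Psi\rangle$.

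Write $a=a_1a_2$. By the Chinese remainder theorem, $\widehat\Theta(u,v)$ is the product of a sum modulo $a_1R$ with at most $R^2a_1$ nonzero terms and a Kloosterman sum modulo $a_2$. Weil's bound~\cite[Corollary~11.12]{IK} for the latter is $\tau(a_2)a_2^{1/2}(u,v,a_2)^{1/2}$, so
\[
|\widehat\Theta(u,v)|\le R^2\tau(a)(aa_1)^{1/2}(u,v,a)^{1/2}.
\]
Now apply Fourier inversion, with $|u|,|v|\le aR/2$. The exponential sums over $I$ and $J$ are $\ll aR/(1+|u|)$ and $\ll|J|R/(1+|v|)$, respectively. So the terms with $(u,v)\ne(0,0)$ give the second term of the stated bound. The term $(0,0)$ is $\ll|J|\,|\langle\Psi\rangle|$.
\end{proof}

\subsection{Reduction to quadruples}
For $v=(m,n)$ and $v'=(m',n')$ put $\det(v,v')=mn'-m'n$ and
\[
\mathcal K(v,v')=\max\Big(0,1-\frac{|\det(v,v')|}H\Big)\lambda(mn'+k)\lambda(m'n+k).
\]
This kernel is real and symmetric. Let $f(v)=\alpha_m\overline{\beta_n}$ on $(M,2M]\times(N,2N]$, and $f(v)=0$ elsewhere. Expanding the square shows that the sum in the proposition equals $H\sum_{v,v'}f(v)\overline{f(v')}\mathcal K(v,v')$.

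Put $Z=H^{1/5}$. We first discard the pairs in which the coordinates of $v$, or those of $v'$, have greatest common divisor $g>Z$. Such a $g$ divides both $mn'$ and $m'n$. These two products can be equal in $O(X)$ ways, and can be distinct multiples of $g$ differing by at most $H$ in $O(XH/g^2)$ ways. By the divisor bound, the discarded pairs contribute $O(X^{1+\epsilon}H/Z)$ to the sum over $v,v'$, which is acceptable.

It remains to prove that
\[
T:=\sum_{v,v'\in\mathcal V}f(v)\overline{f(v')}\mathcal K(v,v')\ll X^{1+\epsilon}H^{4/5},
\]
where
\[
\mathcal V=\Big\{(m,n)\in\Z^2\colon M<m\le2M,\ \frac N{2M}\le\frac nm\le\frac{2N}M,\ \gcd(m,n)\le Z\Big\}.
\]
This set has $O(X)$ elements, and $\mathcal K\ll X^\epsilon$ on $\mathcal V\times\mathcal V$.

Suppose that $v=g(a,c)\in\mathcal V$ with $\gcd(a,c)=1$. Then $\det(v,v')$ is a multiple of $g$. Its value determines $m'$ modulo $a>M/g$, and then $m'$ determines $n'$. So there are $O(g)=O(Z)$ vectors $v'\in\mathcal V$ with a prescribed value of $\det(v,v')$, and $O(H)$ with $|\det(v,v')|\le4H$. Also, the identity
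\[
m\det(v',v'')=m''\det(v',v)-m'\det(v'',v)
\]
shows that $|\det(v',v'')|\le4H$ whenever $\mathcal K(v,v')\mathcal K(v,v'')\ne0$. Two applications of the Cauchy--Schwarz inequality now give
\[
|T|^4\ll X^2\bigg(\sum_{v',v''\in\mathcal V}\bigg|\sum_{v\in\mathcal V}\mathcal K(v,v')\mathcal K(v,v'')\bigg|\bigg)^2\ll X^3H\,\Sigma,
\]
where
\[
\Sigma=\sum_{v_1,\dots,v_4\in\mathcal V}\mathcal K(v_1,v_2)\mathcal K(v_2,v_3)\mathcal K(v_3,v_4)\mathcal K(v_4,v_1).
\]
So it suffices to show that
\begin{equation}\label{eq:Sigma}
\Sigma\ll X^{1+\epsilon}H^2Z.
\end{equation}

Write $v_i=(m_i,n_i)$ and $z_{ij}=\det(v_i,v_j)$. In every nonzero term of $\Sigma$ we have $|z_{ij}|\le4H$ for all $i,j$. Put
\[
E=k\prod_{i\ne j}z_{ij}(z_{ij}+k)\ll H^{25}.
\]
If $E=0$, then some $z_{ij}$ with $i\ne j$ equals $0$ or $-k$. There are $O(XZH^2)$ such quadruples, which is acceptable for~\eqref{eq:Sigma}. We assume from now on that $E\ne0$.

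\subsection{Quadruples of a given shape}
Write $v_1=g(a,c)$ with $g\ge1$ and $\gcd(a,c)=1$. Determine $b$ and $d$ by $ad-bc=1$ and $0\le b<a$. Then
\[
v_i=x_i(a,c)+y_i(b,d)
\]
for unique integers $x_i,y_i$, with $(x_1,y_1)=(g,0)$ and $z_{ij}=x_iy_j-x_jy_i$. We call the list of the pairs $(x_i,y_i)$ the \emph{shape} of the quadruple. We have $|y_i|=|z_{1i}|/g\le4H$ and $|x_i|=|m_i-y_ib|/a\le6H$, so there are $O(H^7)$ shapes.

Fix a shape. It determines $E$, the numbers $\gcd(m_i,n_i)$, and the first factor in each kernel. What is left of the summand in $\Sigma$ is the product of the eight numbers $\lambda(F_{ij})$, where
\[
F_{ij}=m_in_j+k\qquad(1\le i,j\le4,\ i-j\text{ odd}).
\]
We shall show that the sum of this product over the quadruples of the given shape is
\begin{equation}\label{eq:shape}
\ll X^{1+\epsilon}H^{50}/Q.
\end{equation}
Since $H^{57}\le Q$, this will prove~\eqref{eq:Sigma}.

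For each $a\le2M$, the conditions $M<m_i\le2M$ restrict $b$ to an interval $I_a\subset[0,a)$, possibly empty. Next, $an_i/m_i=c+y_i/m_i$ and $|y_i/m_i|<1$. So, apart from $O(1)$ values of $c$, the conditions on the slopes $n_i/m_i$ say exactly that $c\in J_a:=[aN/(2M),2aN/M]$. Since $a$ and $c$ determine $b$ and $d$, the exceptional values cost $O(MX^\epsilon)$ in all. This is acceptable, because $M\ll\sqrt X$.

Expand each $\lambda(F_{ij})$ as a sum over a modulus $r_{ij}$, and let $R$ be the least common multiple of the eight moduli. There are at most $Q^{16}$ choices of the moduli, and $Q<R\le Q^{16}$. Apply Lemma~\ref{lem:weil} to $I_a$, $J_a$ and $\Psi=\prod\kappa_{r_{ij}}(F_{ij})$. We have
\[
\sum_{a\le2M}a_1^{1/2}\le2M\prod_{p\mid R}(1-p^{-1/2})^{-1}\ll MX^\epsilon.
\]
Hence the second term in that lemma contributes in total
\[
\ll Q^{48}NM^{1/2}X^\epsilon\ll Q^{48}X^{9/10+\epsilon}=X^{1+\epsilon}/Q^2.
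\]
For the first term, we claim that
\begin{equation}\label{eq:local}
\langle\Psi\rangle\ll X^\epsilon E^2\frac{(a,R)}{R^2}.
\end{equation}
Grant this for the moment. We have $|J_a|\ll N$ and $\sum_{a\le2M}(a,R)\le2M\tau(R)$, and each $R$ arises from $O(X^\epsilon)$ choices of the moduli. So the first term contributes $\ll X^{1+\epsilon}E^2\sum_{R>Q}R^{-2}$, which gives~\eqref{eq:shape}.

\subsection{The local averages}
By the Chinese remainder theorem, $\langle\Psi\rangle=\prod_{p\mid R}\sigma_p$. Here $\sigma_p$ is the average, over the solutions of $ad-bc\equiv1\pmod p$, of the product of $\kappa_p(F_{ij})$ over the pairs with $p\mid r_{ij}$. For $p\mid E$ we use $|\sigma_p|\le1$. To prove~\eqref{eq:local}, it suffices to show for $p\nmid E$ that $\sigma_p\ll1/p$ if $p\mid a$, and $\sigma_p\ll1/p^2$ if $p\nmid a$. We work in $\mathbb F_p$, where $k$, $z_{ij}$ and $z_{ij}+k$ are nonzero for $i\ne j$. In particular $g,y_2,y_3,y_4$ are nonzero.

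Suppose that $p\mid a$. Then $bc=-1$, the variable $d$ is free, and $F_{ij}=y_iy_jbd-x_jy_i+k$. This equals $k$ if $i=1$, equals $z_{i1}+k$ if $j=1$, and is uniformly distributed otherwise. So each $F_{ij}$ vanishes with probability at most $1/p$, and~\eqref{eq:kappa} gives $\sigma_p\ll1/p$.

Suppose that $p\nmid a$. Then $(s,t)=(ac,b/a)$ is uniformly distributed in $\mathbb F_p^2$. With $L_i=x_i+y_it$, we have $m_i=aL_i$ and $n_j=cL_j+y_j/a$, so
\[
F_{ij}=L_iL_js+y_jL_i+k.
\]
No two of the $L_i$ have a common root, since $z_{ij}\ne0$. The quantity $y_jL_i+k$ equals $k$ at a root of $L_i$, and equals $z_{ij}+k$ at a root of $L_j$. So $F_{ij}=0$ has no solution $s$ when $L_iL_j=0$, and exactly one otherwise. Thus $F_{ij}$ vanishes with probability $1/p+O(1/p^2)$. This gives $\sigma_p\ll1/p^2$ when $p$ divides just one of the moduli.

When $p$ divides two or more moduli, it is enough by~\eqref{eq:kappa} to show that $F_{ij}$ and $F_{i'j'}$ have $O(1)$ common zeros for $(i,j)\ne(i',j')$. If $(i',j')=(j,i)$ there are none, because $F_{ij}-F_{ji}=z_{ij}$. Otherwise some index $l\ne1$ lies in exactly one of $\{i,j\}$ and $\{i',j'\}$. At a common zero, $t$ is a root of
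\[
(y_jL_i+k)L_{i'}L_{j'}-(y_{j'}L_{i'}+k)L_iL_j.
\]
This polynomial has degree at most $3$. It is not identically zero, since exactly one of its two terms vanishes at the root of $L_l$. As $t$ determines $s$, there are at most three common zeros. This proves~\eqref{eq:local}, and with it Proposition~\ref{prop:bilinear}. \qed

\section{Proof of Theorem~\ref{thm:key2}}\label{sec:chain}

Fix $0<\epsilon\le\frac14$, let $Y$ be large, and put $u_j=2^{-j}\epsilon Y^{-3}$ for $j\ge0$. Let $\nu$ be the restriction to $(Y,2Y]$ of either Lebesgue measure or the measure with mass $w(a)$ at each point $\log a$. In both cases, by (ii), every interval of length $u_0$ has $\nu$-measure $O(u_0)$, with a constant independent of $\epsilon$. In particular $\nu$ has total mass $O(Y)$. Write $\|\cdot\|$ for the norm in $L^2(\nu)$, and $g_u(t)$ for the average of $g$ over $[t,t+u]$.

Suppose that $0<u\le u_0$ and $u\le v\le\frac14$. Let $g^*(t)$ be the average of $g$ over a closed interval of length $v$ containing $t$, chosen measurably in $t$. The Cauchy--Schwarz inequality and condition (a) give
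\begin{equation}\label{eq:link}
\|g_u-g^*\|^2\le\frac1{uv}\iint_{|s-s'|\le2v}|g(s)-g(s')|^2\,\nu([s-u,s])\,ds\,ds'\ll\frac{u_0}u\,Yv\log\frac1v.
\end{equation}
Let $J=\lceil3Y\rceil$, so that $u_J\le e^{-2Y}$. For $j<J$, we take $u=u_{j+1}$ and $v=u_j$ in~\eqref{eq:link} and get $\|g_{u_{j+1}}-g_{u_j}\|\ll u_0^{1/2}Y$. By the triangle inequality,
\[
\|g_{u_J}-g_{u_0}\|\ll u_0^{1/2}Y^2=(\epsilon Y)^{1/2}.
\]
Condition (b) gives $\|g-g_{u_J}\|=o(Y^{1/2})$. Finally, let $\tilde g$ be the step function whose value on each interval $(n\epsilon,(n+1)\epsilon]$ is the average of $g$ there. Taking $u=u_0$ and $v=\epsilon$ in~\eqref{eq:link} gives $\|g_{u_0}-\tilde g\|^2\ll Y\epsilon\log(1/\epsilon)$. Since $\Phi$ is Lipschitz, these three bounds yield
\[
\int\Phi(g)\,d\nu=\int\Phi(\tilde g)\,d\nu+O\big(Y(\epsilon\log(1/\epsilon))^{1/2}\big).
\]
By (i), the integrals on the right for the two choices of $\nu$ differ by $o(Y)$. As $\epsilon$ is arbitrary, so do the integrals on the left. Summing over dyadic ranges proves the theorem. \qed

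\medskip
The theorem becomes false if (ii) is required only for $\epsilon=1$. To see this, let $t_n=n^{1/4}$. The set $\{e^{t_n}\}$ with weights $n^{-3/4}/4$ satisfies (i) and this weaker condition. With $J_n=\lceil t_n/2\rceil$, put
\[
g=\sum_{n\ge n_0}f_n,\qquad f_n(t)=\frac1{J_n}\sum_{J_n<j\le2J_n}\max\big(0,1-2^j|t-t_n|\big),
\]
where $n_0$ is so large that the supports are disjoint. Then $g(t_n)=1$ for $n\ge n_0$, although $g$ is supported on a set of finite measure.

Condition (b) holds because $g$ has slope $O(2^t)$ near $t$. The increment with step $u$ of the $j$th summand in $f_n$ has $L^2$ norm $\ll\min(u2^{j/2},2^{-j/2})$. Hence the integral in (a) is
\[
\ll\sum_{t_n\le Y+2}t_n^{-2}\min(u,2^{-t_n/2})\ll Yu\log(2/u),
\]
and condition (a) holds as well.

\section{Other races}

\subsection{The Mertens and Zhang races}
Let $E_M$ and $E_Z$ be the normalized error terms
\begin{align*}
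E_M(x)&=\bigg(\log\prod_{p<x}\Big(1-\frac1p\Big)^{-1}-\log\log x-\gamma_0\bigg)\sqrt x\log x,\\
E_Z(x)&=\bigg(\frac1{\log x}-\sum_{p\ge x}\frac1{p\log p}\bigg)\sqrt x\log^2x,
\end{align*}
where $\gamma_0$ is Euler's constant. The case of all primes in the next theorem is due to~\cite{LMP}.

\begin{theorem}
Assume RH and LI. Then the sets $\{x\colon E_M(x)>0\}$ and $\{x\colon E_Z(x)\ge0\}$ have density $1-\Delta$ relative to every regular set.
\end{theorem}

\begin{proof}
By~\cite{L} and~\cite[Section~5]{LMP}, both $E_M(x)$ and $E_Z(x)$ equal
\[
1-2\operatorname{Re}\sum_{0<\gamma<x}\frac{x^{i\gamma}}{-1/2+i\gamma}+o(1),
\]
and their limiting distribution has no atoms and gives mass $1-\Delta$ to $(0,\infty)$. Comparing with the explicit formula for $\psi$, we see that at $x=e^t$ both functions equal
\[
1+e^{-t/2}(\psi(e^t)-e^t)+2\sum_{\gamma>0}\frac{\cos\gamma t}{1/4+\gamma^2}+o(1).
\]
The series changes by $O(u\log^2(2/u))$ when $t$ changes by $u\le\frac12$. So this expression, without the $o(1)$, satisfies (a) and (b) of Theorem~\ref{thm:key2}. We conclude as in the proof of Theorem~\ref{thm:thin}.
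\end{proof}

\subsection{Ties between residue classes}
Pomerance asked for an unconditional proof that the set of $x$ with $\pi(x;q,a)=\pi(x;q,b)$ has density $0$; see~\cite[Problem~13]{HKMN}. Logarithmic density $0$ is known under the generalized Riemann hypothesis and a weak form of LI~\cite{D1}. We obtain natural density $0$ from a variance bound.

\begin{theorem}\label{thm:ties}
Let $a$ and $b$ be distinct reduced classes modulo $q$. Suppose that VB holds with $\psi(x+h;q,c)-\psi(x;q,c)-h/\varphi(q)$ in place of $\psi(x+h)-\psi(x)-h$, for $c=a$ and $c=b$. Then, for any increasing $K(x)=x^{o(1)}$, the set of $x$ with $|\pi(x;q,a)-\pi(x;q,b)|\le K(x)$ has natural density $0$.
\end{theorem}

\begin{proof}
The derivation of~\eqref{eq:iterate} applies to $D(x)=\pi(x;q,a)-\pi(x;q,b)$. Take $h_j=X^{\alpha_j}$ there and use~\eqref{eq:Vpsi}. Since $J$ is arbitrary, $m_X(K(2X))=o(1)$.
\end{proof}

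We end by locating the obstacle to assuming RH alone. For $h$ near $X^\alpha$, the bound~\eqref{eq:GM} gives only $V(X,h)\ll1/\alpha$ on average, whereas in~\eqref{eq:iterate} we used that $V$ stays bounded as $\alpha\to0$. The proof of Theorem~\ref{thm:noLI}(a) uses RH and PC only through the estimate
\[
\limsup_{T\to\infty}\frac T{\log^2T}\big(S(1+8\alpha,T)-S(1+\alpha,T)\big)\ll\alpha\qquad(\alpha\to0),
\]
which we have not been able to deduce from RH.

\begin{thebibliography}{99}

\bibitem{B} A. Bailleul, \emph{Explicit Kronecker--Weyl theorems and applications to prime number races}, arXiv:2007.05763.

\bibitem{CCCM} E. Carneiro, V. Chandee, A. Chirre and M. B. Milinovich, \emph{On Montgomery's pair correlation conjecture: a tale of three integrals}, arXiv:2108.09258.

\bibitem{D1} L. Devin, \emph{Chebyshev's bias for analytic $L$-functions}, arXiv:1706.06394.

\bibitem{D2} L. Devin, \emph{Limiting properties of the distribution of primes in an arbitrarily large number of residue classes}, arXiv:1909.03975.

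\bibitem{GM} D. A. Goldston and H. L. Montgomery, \emph{Pair correlation of zeros and primes in short intervals}, Analytic Number Theory and Diophantine Problems, Progr. Math. 70, Birkh\"auser, 1987, 183--203.

\bibitem{GY} D. A. Goldston and C. Y. Y\i ld\i r\i m, \emph{Primes in short segments of arithmetic progressions}, Canad. J. Math. \textbf{50} (1998), 563--580.

\bibitem{HKMN} A. Hamieh, H. Kadiri, G. Martin and N. Ng, \emph{Comparative prime number theory problem list}, arXiv:2407.03530.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{L} Y. Lamzouri, \emph{A bias in Mertens' product formula}, Int. J. Number Theory \textbf{12} (2016), 97--109.

\bibitem{LMP} J. D. Lichtman, G. Martin and C. Pomerance, \emph{Primes in prime number races}, Proc. Amer. Math. Soc. \textbf{147} (2019), 3743--3757; arXiv:1809.03033.

\bibitem{MN} G. Martin and N. Ng, \emph{Inclusive prime number races}, arXiv:1710.00088.

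\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge Univ. Press, 2007.

\bibitem{OAI} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, preprint, September 2026, github.com/openai/math.

\bibitem{P} J. Pintz, \emph{A consequence of the classical Lindel\"of Hypothesis for the density of zeros of general Dirichlet series}, arXiv:2611.34587.

\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994), 173--197.

\end{thebibliography}

\end{document}
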